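\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ga}{\Gamma^1}
\newcommand{\Gb}{\Gamma^2}
\newcommand{\Gd}{\Gamma^0}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\x}{\langle x \rangle}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\slim}{\mathop{\textrm{s-lim}}}

\title{An Elementary Approach to Inverse Scattering in de Sitter-Reissner-Nordstr\"om Black Hole Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the theorems of Daud\'e and Nicoleau on the recovery of a (de Sitter)-Reissner-Nordstr\"om black hole from the scattering of massive charged Dirac fields. The high-energy expansion of the transmission operators, and with it the uniqueness of the mass, the charge and the cosmological constant, follows from one WKB solution of the radial equation. When the cosmological constant is positive, we read the three parameters from the first pole of a reflection coefficient. This coefficient need only be known on an interval of energy and for one angular momentum. No Fourier integral operator and no Marchenko equation is used.
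\end{abstract}

\section{Introduction}

This paper concerns the determination of a (de Sitter)-Reissner-Nordstr\"om black hole, (dS)-RN for short, by scattering massive charged Dirac fields in its exterior. The unknowns are the mass $M$, the charge $Q$ and the cosmological constant $\Lambda\geq 0$. Our purpose is to give elementary proofs of the results obtained on this problem by Daud\'e and Nicoleau \cite{DN}.

The exterior has two ends. One is the event horizon. The other is spatial infinity if $\Lambda=0$ and the cosmological horizon if $\Lambda>0$. The scattering operator therefore consists of two transmission operators $T_L,T_R$ and two reflection operators $L,R$. The following statements are the main results of \cite{DN} (we use the numbering of the arXiv version).
\begin{enumerate}
\item The operators $T_L$ and $T_R$ have explicit two-term expansions at high energy (Theorems 3.2 and 4.2 there).
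\item The high energies of either of them determine $M,Q,\Lambda$ (Theorems 3.1 and 4.1 there).
\item If $\Lambda>0$, so does either reflection coefficient on any interval of energy (Theorem 4.4 there).
\end{enumerate}

Let us recall the known methods. The massless case with $\Lambda=0$ was treated in \cite{DN0}, in the spirit of Enss and Weder \cite{EW}. In \cite{DN}, the wave operators are approximated by Fourier integral operators of Isozaki-Kitada type adapted from \cite{GY}, and these are compared with the Dollard dynamics through Egorov's theorem. The third statement is deduced there from the inverse theory of Aktosun, Klaus and van der Mee \cite{AKM}, which rests on Wiener-Hopf factorization and on Marchenko equations. Later work turned to data at a fixed energy and for infinitely many angular momenta, which is handled by complexifying the angular momentum. See \cite{DN2,DGN} for massless fields and \cite{Go} for massive charged fields.

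In Section \ref{HE} we prove the first two statements, for $\Lambda=0$ and $\Lambda>0$ at once. We superpose exact solutions of the radial equation, so that estimates uniform in the energy are only needed for an ordinary differential equation. One integration by parts identifies the Dollard dynamics, and a short matrix computation gives the solutions. We also find a term of order one which is missing from \cite[Theorem 3.2]{DN} and does not affect uniqueness (Remark \ref{Correction}).

In Section \ref{IE} we prove the third statement without reconstructing the potential. The exponential tail of the potential at a horizon produces a pole of the corresponding reflection coefficient in the upper half-plane. The position of this pole gives the electric potential and the surface gravity of the horizon, and its residue gives the radius. These three numbers determine the black hole. One angular momentum suffices, whereas the proof in \cite{DN} lets it vary.

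We end this introduction with the origin of our tools. The only result taken from scattering theory is the existence of the wave operators, without which the problem cannot be stated. The way the parameters are extracted from the high-energy expansion is that of \cite{DN}. Lemma \ref{WKB} is an instance of the asymptotic integration method of Levinson \cite{Le} and of Harris and Lutz \cite{HL}; see \cite{Ya} for its Schr\"odinger analogue with long-range potentials. The link between time-dependent and stationary long-range phases is classical \cite{DG}. The Volterra equations of Section \ref{IE} are those of \cite{AKM}, with the phase introduced in \cite{DN}. Poles caused by exponential tails are the ``redundant poles'' of Ma \cite{Ma,MM}, and in black hole physics their analogues occur at the Matsubara frequencies, see for instance \cite{KMMW}. That the neighbourhood of a horizon fixes the parameters was used in \cite{DGN}. We know of no earlier use of the first pole to solve the present problem.

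\section{(De Sitter)-Reissner-Nordstr\"om black holes and Dirac equation}

This section fixes the notation, which is essentially that of \cite{DN}. Scalar products are linear in the first variable, $\x=(1+x^2)^{1/2}$, $D_x=-i\partial_x$, and $\hat\psi(k)=(2\pi)^{-1/2}\int e^{-ikx}\psi(x)\,dx$.

\subsection{The exterior region}

The metric is $F\,dt^2-F^{-1}dr^2-r^2g_{S^2}$, where
$$
F(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3}.
$$
The exterior is the region $r_0<r<r_+$, on which $F>0$. If $\Lambda=0$, we assume $M>|Q|$ and set $r_0=M+\sqrt{M^2-Q^2}$, $r_+=\infty$. If $\Lambda>0$, the radii $r_0$ and $r_+$ of the event and cosmological horizons are simple zeros of $F$. The surface gravities are $\kappa_0=F'(r_0)/2>0$ and, if $\Lambda>0$, $\kappa_+=F'(r_+)/2<0$.

The Regge-Wheeler variable $x\in\R$ is defined by $dr/dx=F$, with an arbitrary constant of integration. Since $x-(2\kappa_0)^{-1}\log(r-r_0)$ is smooth up to $r=r_0$, there is $\gamma_0>0$ such that
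\begin{equation}\label{Horizon}
r=r_0+O(e^{2\kappa_0x}),\qquad \sqrt F=\gamma_0e^{\kappa_0x}\big(1+O(e^{2\kappa_0x})\big),\qquad x\to-\infty.
\end{equation}
If $\Lambda>0$, the same holds as $x\to+\infty$ with $r_+,\kappa_+$ and some $\gamma_+>0$. If $\Lambda=0$, then $r/x\to1$ as $x\to+\infty$.

\subsection{Dirac equation and wave operators}

The field has mass $m>0$ and charge $q$. On a spin-weighted spherical harmonic of index $l\geq0$, it evolves in $\Hi=L^2(\R;\C^4)$ under the selfadjoint operator
$$
H=\Ga D_x+V(x)+c(x),\qquad V=a\Gb+b\Gd,\qquad D(H)=H^1(\R;\C^4),
$$
$$
a=-(l+\half)\frac{\sqrt F}{r},\qquad b=m\sqrt F,\qquad c=\frac{qQ}{r}.
$$
The matrices $\Gamma^j$ are hermitian, anticommute and have square $1$. Thus $V\Ga=-\Ga V$ and $V^2=a^2+b^2$. We put $P_\pm=\half(1\pm\Ga)$. In the representation of \cite{DN}, which will matter only in Section \ref{IE}, we have in $2\times2$ blocks
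\begin{equation}\label{Blocks}
\Ga=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad V=\begin{pmatrix}0&v\\v^*&0\end{pmatrix},\quad v=\sqrt F\,n(r),\quad n(r)=\begin{pmatrix}-im&-\frac{l+1/2}{r}\\ \frac{l+1/2}{r}&im\end{pmatrix}.
\end{equation}

The limits of $(a,b,c)$ are $(0,0,c_0)$ at $-\infty$ and $(0,\mu,c_+)$ at $+\infty$, where
$$
c_0=\frac{qQ}{r_0},\qquad (\mu,c_+)=(m,0)\ \text{ if }\Lambda=0,\qquad (\mu,c_+)=\Big(0,\frac{qQ}{r_+}\Big)\ \text{ if }\Lambda>0.
$$
The potentials are smooth functions of $\sqrt F$ near a horizon and of $1/r$ near spatial infinity. Hence, for $w=a,b,c$,
\begin{equation}\label{Decay}
w(x)-w(\pm\infty)=O(\x^{-1})\quad(\pm x\geq0),\qquad w',\,w''=O(\x^{-2}),
\end{equation}
and these quantities decay exponentially at a horizon.

The asymptotic Hamiltonians are $H_0=\Ga D_x+c_0$ and $H_+=\Ga D_x+\mu\Gd+c_+$. For $k\neq0$ set
$$
\omega(k)=\mathrm{sgn}(k)\sqrt{k^2+\mu^2},\qquad E(k)=\omega(k)+c_+,\qquad \Pi_\pm(k)=\frac12\Big(1\pm\frac{k\Ga+\mu\Gd}{\omega(k)}\Big).
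$$
The Fourier multipliers $\Pi_\pm$ project on the states of positive and negative velocity for $H_+$. On the range of $\Pi_+$, the energy is $E(k)$ and the velocity is $\omega'(k)=k/\omega\in(0,1]$. If $\Lambda>0$, then $\Pi_\pm=P_\pm$ and we put $U(t)=e^{-itH_+}$. If $\Lambda=0$, we use the Dollard dynamics
\begin{equation}\label{Dollard}
U(t)=e^{-itH_+}\exp\Big(-i\int_0^t\big[(b(s\mathcal V)-m)\,mH_+^{-1}+c(s\mathcal V)\big]ds\Big),\qquad \mathcal V=D_xH_+^{-1}.
\end{equation}
By \cite{Da,Me}, the following strong limits exist on $\Hi$:
$$
W^\pm_{(-\infty)}=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}P_\mp,\qquad W^\pm_{(+\infty)}=\slim_{t\to\pm\infty}e^{itH}U(t)\Pi_\pm .
$$
They are then partial isometries with initial projections $P_\mp$ and $\Pi_\pm$. The transmission and reflection operators are
\begin{align*}
T_L&=(W^+_{(+\infty)})^*W^-_{(-\infty)},& T_R&=(W^+_{(-\infty)})^*W^-_{(+\infty)},\\
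L&=(W^+_{(-\infty)})^*W^-_{(-\infty)},& R&=(W^+_{(+\infty)})^*W^-_{(+\infty)}.
\end{align*}

To treat both cases together, we introduce for $x\geq0$
$$
d(x,k)=\frac{\omega(k)(c(x)-c_+)+\mu(b(x)-\mu)}{k},
$$
and we set
$$
\vartheta(x,k)=\int_0^xd(y,k)\,dy,\ \ \beta_+=0\quad\text{if }\Lambda=0,\qquad \vartheta=0,\ \ \beta_+=\int_0^{\infty}(c-c_+)\,dy\quad\text{if }\Lambda>0.
$$
In both cases $\int_0^xd\,dy=\vartheta+\beta_++O(\x^{-1})$. The change of variable $y=s\omega'(k)$ in (\ref{Dollard}) shows that, for $t>0$,
\begin{equation}\label{Multiplier}
U(t)\Pi_+\ \text{ is the Fourier multiplier }\ e^{-itE(k)-i\vartheta(t\omega'(k),k)}\,\Pi_+(k).
\end{equation}
Finally we define the constants
\begin{equation}\label{Constants}
\beta=\int_{-\infty}^0(c-c_0)\,dx+\beta_+,\qquad I_l=\int_\R a^2dx+\int_{-\infty}^0b^2dx+\int_0^{\infty}(b-\mu)^2dx .
\end{equation}

\section{The inverse problem at high energy}\label{HE}

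Here $\Lambda\geq0$. The data are the functions
$$
F_l(\lambda)=\la T_Re^{i\lambda x}\psi,e^{i\lambda x}\phi\ra,\qquad G_l(\lambda)=\la T_Le^{i\lambda x}\psi,e^{i\lambda x}\phi\ra .
$$
Let $\mathcal D$ be either $C_0^\infty(\R;\C^4)$ or its image under the Fourier transform.

\medskip
\noindent\emph{Assumption 1}: Either $F_l(\lambda)$ or $G_l(\lambda)$ is known for all large $\lambda$, all $\psi,\phi\in\mathcal D$ and two values of $l$.

\medskip
\noindent\emph{Assumption 2}: The mass $m>0$ and the charge $q\neq0$ of the field are known.

\begin{theorem}\label{Main1}
Assumptions 1 and 2 determine $M$, $Q$ and $\Lambda$ uniquely.
\end{theorem}

This is a consequence of the following expansions.

\begin{theorem}[Reconstruction formulae]\label{Formulae}
Let $\Theta(x)=e^{-i\beta+i(c_0-c_+)x}$ and $\mathcal A(x)=\Theta(x)(I_l+\mu^2x)$. For Schwartz functions $\psi,\phi$, as $\lambda\to+\infty$,
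\begin{align}
F_l(\lambda)&=\la\Theta P_-\psi,P_-\phi\ra+\frac{i}{2\lambda}\la\mathcal AP_-\psi,P_-\phi\ra-\frac{\mu}{2\lambda}\la\Theta\Gd\psi,P_-\phi\ra+O(\lambda^{-2}),\label{RF}\\
G_l(\lambda)&=\la\Theta P_+\psi,P_+\phi\ra-\frac{i}{2\lambda}\la\mathcal AP_+\psi,P_+\phi\ra+\frac{\mu}{2\lambda}\la\Theta P_+\psi,\Gd\phi\ra+O(\lambda^{-2}).\label{RG}
\end{align}
\end{theorem}

\begin{remark}\label{Correction}
For $\Lambda>0$ we have $\mu=0$, and this is \cite[Theorem 4.2]{DN}. For $\Lambda=0$ it is \cite[Theorem 3.2]{DN}, except that the terms containing $\Gd$ are absent there. They vanish when $\psi,\phi$ lie in the range of $P_-$ for (\ref{RF}), or of $P_+$ for (\ref{RG}). In general they are needed. Indeed $T_L=\Pi_+T_L$, and if $P_+\phi=0$ then $\Pi_+e^{i\lambda x}\phi=\frac{m}{2\lambda}e^{i\lambda x}\Gd\phi+O(\lambda^{-2})$. So the first term of (\ref{RG}) forces the third.
\end{remark}

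We first show that the behaviour at the two ends of solutions of $Hu=Eu$ gives an exact relation between the wave operators. We then compute this behaviour for large $E$.

\subsection{Wave packets}

For a function $w(x,k)$ we write
$$
[w]_t(x)=\frac1{\sqrt{2\pi}}\int e^{-itE(k)}w(x,k)\,dk .
$$

\begin{prop}\label{Packets}
Let $f(k)$, $g(k)$, $u(x,k)$ be continuous $\C^4$-valued functions which vanish for $k$ outside a compact subset of $\R\setminus\{0\}$. Assume that $f$ is smooth, that $\Pi_+(k)f(k)=f(k)$, and that $u(\cdot,k)$ solves the differential equation $Hu=E(k)u$. Assume also that $|u-u_--u_+|\leq C\x^{-1}$ for $x\ne0$, where
$$
u_-=\mathbf 1_{x<0}\,e^{i\Ga(E(k)-c_0)x}g(k),\qquad u_+=\mathbf 1_{x>0}\,e^{ikx-i\vartheta(x,k)}f(k).
$$
Then $\chi_-=[e^{i\Ga(E-c_0)x}g]_0$ and $\chi_+=[e^{ikx}f]_0$ satisfy
\begin{equation}\label{Identity}
W^-_{(-\infty)}\chi_-=W^+_{(-\infty)}\chi_-+W^+_{(+\infty)}\chi_+ .
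\end{equation}
\end{prop}

\noindent\textit{Proof}: We study the three parts of $[u]_t$ in $\Hi$. The remainder $[u-u_--u_+]_t$ is $O(\x^{-1})$, and it tends to $0$ pointwise as $|t|\to\infty$ by the Riemann-Lebesgue lemma in the variable $E$. So it tends to $0$ in $\Hi$. Next, Plancherel's theorem in the variable $E$ gives
\begin{equation}\label{Norm}
\|P_\pm\chi_-\|^2=\int|P_\pm g(k)|^2\frac{dk}{\omega'(k)},
\end{equation}
and $[u_-]_t=\mathbf 1_{x<0}\,e^{-itH_0}\chi_-$. Since $e^{-itH_0}$ translates $P_\pm\chi_-$ by $\pm t$, up to a phase, we have $[u_-]_t=e^{-itH_0}P_\mp\chi_-+o(1)$ as $t\to\pm\infty$.

For the last part we claim that, when $\rho=|x|+|t|$ is large,
\begin{equation}\label{Claim}
[u_+]_t-\mathbf 1_{t>0}\,U(t)\chi_+=O(\rho^{-1}\log\rho).
\end{equation}
In view of (\ref{Multiplier}), both terms are integrals to which we can apply
\begin{equation}\label{IBP}
\int e^{i(kx-tE)}h\,dk=i\int e^{i(kx-tE)}\,\partial_k\Big(\frac{h}{x-t\omega'}\Big)dk .
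\end{equation}
For $k\in\mathrm{supp}\,f$ and $y\geq0$, we have $2\delta\leq\omega'\leq1$ for some $\delta>0$ and, by (\ref{Decay}),
$$
\partial_k\vartheta=O(\log(2+y)),\qquad \partial_y\vartheta,\ \partial_k\partial_y\vartheta=O(\la y\ra^{-1}),\qquad \partial_y^2\vartheta=O(\la y\ra^{-2}).
$$
Outside the cone $0<\delta t\leq x\leq2t$, each nonzero term has $\partial_kh=O(\log\rho)$ and $|x-t\omega'|\geq\rho/C$. So each is $O(\rho^{-1}\log\rho)$. Inside the cone we apply (\ref{IBP}) to the difference, for which $h=(e^{-i\vartheta(x,k)}-e^{-i\vartheta(t\omega',k)})f$ and
$$
\frac{h}{x-t\omega'}=f(k)\int_0^1\big(\partial_ye^{-i\vartheta}\big)\big(sx+(1-s)t\omega'(k),k\big)\,ds .
$$
The first argument lies in $[\delta t,2t]$, so the $k$-derivative of this expression is $O(t^{-1}\log t)$. This proves (\ref{Claim}), whose right side tends to $0$ in $\Hi$ as $|t|\to\infty$. Altogether,
\begin{equation}\label{Asymptotes}
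[u]_t=\begin{cases}e^{-itH_0}P_+\chi_-+o(1),&t\to-\infty,\\ e^{-itH_0}P_-\chi_-+U(t)\chi_++o(1),&t\to+\infty.\end{cases}
\end{equation}

The same estimates show that $[u]_t$ is locally bounded in $\Hi$. So are its time derivatives, since multiplication of $f,g,u$ by $E(k)$ preserves the hypotheses. Thus $[u]_t$ is a $C^1$ function of $t$ in $\Hi$. It satisfies $i\partial_t[u]_t=H[u]_t$ in the sense of distributions, hence it takes values in $D(H)$ and equals $e^{-itH}[u]_0$. By (\ref{Asymptotes}), both sides of (\ref{Identity}) are equal to $[u]_0$. $\diamondsuit$

\subsection{Solutions at high energy}

\begin{lemma}\label{WKB}
There is $k_0>0$ with the following property. For every $f\in C_0^\infty((k_0,\infty);\C^4)$ with $\Pi_+f=f$, there are $u$ and $g$ as in Proposition \ref{Packets} such that
\begin{equation}\label{g}
g(k)=e^{i\beta}\Big(1+\frac{iI_l}{2k}\Big)P_+f(k)+O\big(k^{-2}|f(k)|\big),
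\end{equation}
with a constant independent of $f$.
\end{lemma}

\noindent\textit{Proof}: Let $k$ be large and put $\varepsilon=E(k)-c(x)$, $p=(\varepsilon^2-a^2-b^2)^{1/2}$. Both functions are $k+O(1)$, and their first two $x$-derivatives are $O(\x^{-2})$ uniformly in $k$. Let $\Phi$ be a real primitive of $p$, to be fixed below, and let $Y=(1+K)e^{i\Ga\Phi}$, where $K(x)$ anticommutes with $\Ga$. Then
$$
(H-E)Y=\Big[(p-\varepsilon+VK)+\big(V-(p+\varepsilon)K-i\Ga K'\big)\Big]e^{i\Ga\Phi}.
$$
We choose
$$
K=K_0+K_1,\qquad K_0=\frac{V}{p+\varepsilon},\qquad K_1=-\frac{i\Ga K_0'}{p+\varepsilon}.
$$
Since $VK_0=\varepsilon-p$, the bracket reduces to $VK_1-i\Ga K_1'=O(k^{-2}\x^{-2})$. Moreover $K=O(k^{-1})$, so $Y^{-1}$ is bounded. Now $YZ$ is an exact solution as soon as
$$
Z'=-iY^{-1}\Ga\big((H-E)Y\big)Z,
$$
and the coefficient of this equation is $O(k^{-2}\x^{-2})$. Iterating the corresponding Volterra equation, we get a solution $Z$, continuous in $(x,k)$, with
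$$
Z(+\infty)=1,\qquad Z(-\infty)=1+O(k^{-2}),\qquad Z(x)=Z(\pm\infty)+O(\x^{-1})\quad(\pm x\geq0).
$$

We turn to the phase. Set $p_0=\varepsilon$ for $x<0$ and $p_0=k-d$ for $x>0$. Then
$$
p^2-p_0^2=\begin{cases}-a^2-b^2,&x<0,\\ -a^2-(b-\mu)^2+(c-c_+)^2-d^2,&x>0.\end{cases}
$$
For $x>0$ we have $d=c-c_++O(k^{-1}\x^{-1})$, so $(c-c_+)^2-d^2=O(k^{-1}\x^{-2})$. Dividing by $p+p_0=2k+O(1)$ gives $p-p_0=O(\x^{-2})$ and $\int_\R(p-p_0)\,dx=-I_l/(2k)+O(k^{-2})$. We take
$$
\Phi(x)=\beta_++\int_0^xp_0\,dy-\int_x^{\infty}(p-p_0)\,dy .
$$
Up to $O(\x^{-1})$, this equals $kx-\vartheta(x,k)$ for $x>0$ and $(E-c_0)x+\sigma$ for $x<0$, where
$$
\sigma=\beta-\int_\R(p-p_0)\,dx=\beta+\frac{I_l}{2k}+O(k^{-2}).
$$

Finally let $u=YZP_+f$. We have $K'=O(\x^{-2})$, $K(-\infty)=0$ and $K(+\infty)=\mu\Gd/(k+\omega)$. Applying $P_-$ to the relation $(k\Ga+\mu\Gd)f=\omega f$ gives $P_-f=K(+\infty)P_+f$, that is $(1+K(+\infty))P_+f=f$. Hence $u$ has the required behaviour at both ends, with $g=e^{i\Ga\sigma}Z(-\infty)P_+f$, and (\ref{g}) follows. $\diamondsuit$

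\subsection{Proofs of Theorems \ref{Main1} and \ref{Formulae}}

\noindent\textit{Proof of Theorem \ref{Formulae}}: Choose $\zeta\in C_0^\infty((\half,2))$ equal to $1$ near $1$. We apply Lemma \ref{WKB} and Proposition \ref{Packets} to
$$
f(k)=\zeta(k/\lambda)\,\Pi_+(k)\,\hat\phi(k-\lambda).
$$
Then $\chi_+=\Pi_+e^{i\lambda x}\phi+O(\lambda^{-2})$ in $\Hi$ because $\hat\phi$ decays rapidly, and $\|P_-\chi_-\|=O(\lambda^{-2})$ by (\ref{Norm}) and (\ref{g}). So (\ref{Identity}) gives $W^+_{(+\infty)}e^{i\lambda x}\phi=W^-_{(-\infty)}\chi_-+O(\lambda^{-2})$, whence
$$
G_l(\lambda)=\la P_+e^{i\lambda x}\psi,\chi_-\ra+O(\lambda^{-2})=\int\big\la P_+\hat\psi(E(k)-c_0-\lambda),g(k)\big\ra_{\C^4}\,dk+O(\lambda^{-2}).
$$
Put $k=\lambda+\eta$ and $s=c_+-c_0+\mu^2/(2\lambda)$. On the support of $f$ we have $k^{-1}=\lambda^{-1}+O(\la\eta\ra\lambda^{-2})$. Since $\omega=k+\frac{\mu^2}{2k}+O(k^{-2})$ and $\Pi_+(k)=P_++\frac{\mu}{2k}\Gd+O(k^{-2})$, we obtain there
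\begin{align*}
E(k)-c_0-\lambda&=\eta+s+O(\la\eta\ra\lambda^{-2}),\\
g(k)&=\zeta(k/\lambda)\,e^{i\beta}P_+\Big(1+\frac{iI_l+\mu\Gd}{2\lambda}\Big)\hat\phi(\eta)+O\big(\la\eta\ra\lambda^{-2}|\hat\phi(\eta)|\big).
\end{align*}
The function $\hat\psi$ is bounded and Lipschitz, and $\hat\phi$ decays rapidly. We may therefore drop the remainders and the cutoff at a cost $O(\lambda^{-2})$. By Plancherel's theorem,
$$
G_l(\lambda)=\Big\la e^{-isx}P_+\psi,\ e^{i\beta}\Big(1+\frac{iI_l+\mu\Gd}{2\lambda}\Big)\phi\Big\ra+O(\lambda^{-2}).
$$
Expanding $e^{-i\mu^2x/(2\lambda)}$ yields (\ref{RG}).

The argument did not use the representation (\ref{Blocks}), so it remains valid after changing the signs of $q$ and of all the $\Gamma^j$. This change reverses the signs of $H$, $H_0$, $H_+$ and $\mathcal V$, replaces $U(t)$ by $U(-t)$, and exchanges $P_+$ with $P_-$ and $\Pi_+$ with $\Pi_-$. It thus exchanges $W^+$ with $W^-$ at each end and turns $T_L$ into $T_R^*$. It also turns $\Theta,\mathcal A$ into their complex conjugates. Writing (\ref{RG}) for the new operator with $\psi$ and $\phi$ exchanged, and conjugating, we get (\ref{RF}). $\diamondsuit$

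\medskip
\noindent\textit{Proof of Theorem \ref{Main1}}: Take $\psi,\phi\in P_-\mathcal D$ in (\ref{RF}), or $\psi,\phi\in P_+\mathcal D$ in (\ref{RG}). By density, the data determine $\Theta$ and $\mathcal A$, hence $c_0-c_+$, $I_l$ and $\mu$. The value of $\mu$ tells whether $\Lambda=0$. Put $\tau=1/r_0-1/r_+>0$. Since $dx=dr/F$,
$$
c_0-c_+=qQ\tau,\qquad I_l=(l+\half)^2\tau+J,
$$
where $J$ is independent of $l$, and $J=m^2(r_+-r_0)$ if $\Lambda>0$. Two values of $l$ give $\tau$ and $J$, and then the first relation gives $Q$.

If $\Lambda=0$, then $r_0=1/\tau$ and $M=(r_0^2+Q^2)/(2r_0)$. If $\Lambda>0$, we know $r_+-r_0=J/m^2$ and $r_0r_+=J/(m^2\tau)$, hence $r_0$ and $r_+$. The equations $2M+\Lambda r^3/3=r+Q^2/r$ at $r=r_0$ and $r=r_+$ then determine $M$ and $\Lambda$. $\diamondsuit$

\section{The inverse problem on an interval of energy}\label{IE}

In this section $\Lambda>0$ and $l$ is fixed. The unitary maps
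$$
\F_j\psi(\xi)=\frac1{\sqrt{2\pi}}\int e^{-i\Ga(\xi-c_j)x}\psi(x)\,dx,\qquad j\in\{0,+\},
$$
transform $H_j$ into multiplication by the energy $\xi$. We shall see that $\F_0L\F_0^*$ and $\F_+R\F_+^*$ are the multiplications by
$$
\begin{pmatrix}0&0\\L(\xi)&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&R(\xi)\\0&0\end{pmatrix},
$$
with continuous $2\times2$ blocks. These \emph{reflection coefficients} are the two off-diagonal entries of the scattering matrix of \cite[Proposition 4.1]{DN}, where the second is written $e^{-2i\beta}R(\xi)$.

\subsection{The reflection coefficients and their first pole}

\begin{prop}\label{Pole}
The coefficient $L(\xi)$ extends to a function on the strip $0\leq\im\xi<\kappa_0$ which is continuous up to the real axis and meromorphic inside. Its only pole is simple, lies at $\xi_0=c_0+i\kappa_0/2$, and has residue $\half\gamma_0\,n(r_0)$. The same holds for $R(\xi)$ on $0\leq\im\xi<|\kappa_+|$, with the pole $c_++i|\kappa_+|/2$ and the residue $-\half\gamma_+n(r_+)$.
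\end{prop}

\noindent\textit{Proof}: For $\im\xi\geq0$ let $\theta(x)=(\xi-c_0)x-\int_{-\infty}^x(c-c_0)\,dy$. By (\ref{Blocks}), the $4\times2$ matrix $u=e^{i\theta}\binom{X_1}{X_2}$ solves $Hu=\xi u$ if and only if
\begin{equation}\label{System}
X_1'=-ivX_2,\qquad X_2'=-2i(\xi-c)X_2+iv^*X_1 .
\end{equation}
We take the solution of the Volterra system
$$
X_1(x)=1+i\int_x^\infty vX_2\,dy,\qquad X_2(x)=-i\int_x^\infty e^{2i(\theta(y)-\theta(x))}v^*X_1\,dy .
$$
The exponential has modulus at most $1$ and $v\in L^1$, so the iteration converges uniformly. Thus $X_1$ and $X_2$ are bounded and continuous on $\R\times\{\im\xi\geq0\}$ and holomorphic in $\im\xi>0$. The limit $A(\xi)=X_1(-\infty)$ has the same properties, and by (\ref{Horizon})
\begin{equation}\label{X1}
X_1(x)=A(\xi)+O(e^{\kappa_0x}),\qquad x\leq0,
\end{equation}
uniformly in $\xi$. For $z\in\C^2$, (\ref{System}) gives
$$
\big(|X_1z|^2-|X_2z|^2\big)'=-4\,\im\xi\,|X_2z|^2\leq0,
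$$
and the function in parentheses tends to $|z|^2$ at $+\infty$. Hence $|A(\xi)z|\geq|z|$. So $A(\xi)$ is invertible on the whole closed half-plane, with $\|A(\xi)^{-1}\|\leq1$.

Now let $\xi$ be real and put
\begin{equation}\label{B}
B(\xi)=-i\int_\R e^{2i\theta}v^*X_1\,dy .
\end{equation}
Up to exponentially decaying terms, $u$ equals $e^{i\Ga(\xi-c_0)x}\binom AB$ for $x<0$ and $e^{i(\xi-c_+)x-i\beta}\binom10$ for $x>0$. For $h\in C_0^\infty(\R\setminus\{c_+\};\C^2)$, we can therefore apply Proposition \ref{Packets} to $u\,h(\xi)$, with $k=\xi-c_+$ and $\F_0\chi_-=\binom{Ah}{Bh}$. The ranges of $W^+_{(-\infty)}$ and $W^+_{(+\infty)}$ are orthogonal, because those of $e^{-itH_0}P_-$ and $e^{-itH_+}P_+$ are. So (\ref{Identity}) gives $L\chi_-=P_-\chi_-$. As $L=LP_+$, the operator $\F_0L\F_0^*$ maps $\binom{Ah}0$ to $\binom0{Bh}$. The functions $Ah$ are dense in $L^2(\R;\C^2)$. This proves the announced representation, with
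$$
L(\xi)=B(\xi)A(\xi)^{-1}.
$$

It remains to continue $B$. The part $y\geq0$ of (\ref{B}) is continuous on $\im\xi\geq0$ and holomorphic inside. For $y\leq0$, (\ref{Horizon}), (\ref{Blocks}) and (\ref{X1}) give
$$
e^{2i\theta}v^*X_1=e^{2i(\xi-c_0)y}\Big(\gamma_0e^{\kappa_0y}\,n(r_0)^*A(\xi)+O(e^{2\kappa_0y})\Big).
$$
The integral of the remainder converges locally uniformly on $0\leq\im\xi<\kappa_0$. The main term can be integrated explicitly, and $n^*=-n$. We obtain
$$
L(\xi)=\frac{\gamma_0\,n(r_0)}{2(\xi-\xi_0)}+\tilde B(\xi)A(\xi)^{-1},
$$
where $\tilde B$ is continuous on that strip and holomorphic inside. This is the assertion for $L$.

Finally, change $x$ into $-x$ and exchange the two blocks of $\C^4$. Then $H$ keeps its form, with $v(-x)^*=-v(-x)$ and $c(-x)$ in place of $v(x)$ and $c(x)$. The two horizons are exchanged and $R$ becomes $L$. The same argument gives the assertion for $R$. $\diamondsuit$

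\subsection{Recovery of the parameters}

\begin{theorem}\label{Main2}
Let $\Lambda>0$, and let $m>0$ and $q\neq0$ be known. If $L(\xi)$ or $R(\xi)$ is known on a nonempty open interval of $\R$, for one value of $l$, then $M$, $Q$ and $\Lambda$ are uniquely determined.
\end{theorem}

\noindent\textit{Proof}: Consider two black holes whose coefficients $L_1(\xi)$ and $L_2(\xi)$ agree on an interval, labelled so that $\kappa_{0,1}\leq\kappa_{0,2}$. By Proposition \ref{Pole}, $L_1-L_2$ is meromorphic on $0<\im\xi<\kappa_{0,1}$ and continuous up to the real axis. It vanishes on an interval, so it vanishes identically by the Schwarz reflection principle. The pole of $L_1$ lies in this strip. It is therefore also the pole of $L_2$, and the residues agree.

The position of the pole gives $c_0$ and $\kappa_0$. By (\ref{Blocks}), the quotient of the entries $(1,1)$ and $(1,2)$ of the residue is $imr_0/(l+\half)$, which gives $r_0$. The relations $c_0=qQ/r_0$, $(rF)'(r_0)=2\kappa_0r_0$ and $F(r_0)=0$ then yield in turn
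$$
Q=\frac{c_0r_0}{q},\qquad \Lambda=\frac{1}{r_0^2}\Big(1-\frac{Q^2}{r_0^2}-2\kappa_0r_0\Big),\qquad M=\frac{r_0}{2}\Big(1+\frac{Q^2}{r_0^2}-\frac{\Lambda r_0^2}{3}\Big).
$$
In the same way, $R(\xi)$ determines $c_+$, $\kappa_+=-|\kappa_+|$ and $r_+$, and these formulae hold with $c_+,\kappa_+,r_+$ in place of $c_0,\kappa_0,r_0$. $\diamondsuit$

\end{document}
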